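\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pt}[2]{\par\medskip\noindent{\sc(#1)\ #2}\ }
\newenvironment{st}[2]{\par\medskip\noindent{\bf(#1)\ #2}\ \it}{\par}
\newcommand{\qq}{\hfill$\Box$\par}

\title{On the covering radius conjecture for lattice polytopes
with several interior points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a lattice polytope of dimension $d$ with $k$ interior lattice
points. Codenotti, Santos and Schymura conjectured that its covering radius
is at most $\frac{d-1}{2}+\frac{1}{k+1}$ and proposed a list of extremal
polytopes. We prove the inequality in every dimension for all simplices and
for all polytopes with collinear interior lattice points, in particular for
all polytopes with $k=2$. For $k\ge2$ we characterize the extremal simplices.
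An example shows that the proposed list is incomplete for every $k\ge1$.
\end{abstract}

\section*{Introduction.}
The covering radius measures how far a convex body can be dilated before
every translate of it is forced to contain a lattice point. It is a basic
quantity in flatness theorems and in integer programming \cite{KL}. We study
how it decreases when a lattice polytope acquires interior lattice points.

\pt{0.1}{Definition.}
Let $\Lambda\subset\RR^d$ be a lattice of rank $d$. The {\it covering radius}
of a convex body $P\subset\RR^d$ is
$$
\mu(P)=\min\{t\ge0 : tP+\Lambda=\RR^d\}.
$$
A convex body is {\it hollow} if its interior does not meet $\Lambda$.
Equivalently, $\mu(P)$ is the largest $t$ for which some translate of $tP$ is
hollow. A {\it lattice polytope} is a polytope with vertices in $\Lambda$.
The {\it standard terminal simplex} is
$\conv\{e_1,\dots,e_d,-e_1-\dots-e_d\}$, where $e_1,\dots,e_d$ is a basis of
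$\Lambda$. The {\it direct sum} of two polytopes $P_1$, $P_2$ containing the
origin is $\conv(P_1\times0\,\cup\,0\times P_2)$, taken with the direct sum
of their lattices.

\begin{st}{0.2}{Conjecture \cite[Conjecture D]{CSS}.}
Let $P$ be a lattice polytope of dimension $d$ with $k\ge1$ interior lattice
points. Then
\begin{itemize}
\item[{\rm(i)}] $\displaystyle \mu(P)\le\frac{d-1}{2}+\frac{1}{k+1}$;
\item[{\rm(ii)}] equality holds exactly for the polytopes obtained by direct
sums and lattice translations from standard terminal simplices and, if
$k\ge2$, the segment $[0,k+1]$.
\end{itemize}
\end{st}
\medskip

In \cite{CSS} this is proved for $d\le2$, and for $d=3$, $k=1$. It is also
shown there that (i) for $k=1$ is equivalent to a conjecture of Gonz\'alez
Merino and Schymura on covering minima \cite{GS}; see \cite{Kr} for recent
bounds on these. Our subject is the case $k\ge2$, for which we know of no
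earlier proof of (i) in any dimension above two. The inequality for $k=1$ is
needed as a first step and is derived in (1.5.1).

In Section 2 we prove (i) for every polytope whose interior lattice points
are collinear (2.2). This settles (i) for $k=2$ in all dimensions, and leaves
at most finitely many possible exceptions in each dimension. In Section 3 we
prove (i) for all simplices, with no restriction on $d$ or $k$ (3.2). The
simplices with $k\ge2$ for which equality holds are characterized in
Section 4. In Section 5 we show that (ii) is false for all $k\ge1$ and
$d\ge7$.

We do not prove (i) in full. It remains open for a polytope that is not a
simplex, has $3\le k\le 6^d$ non-collinear interior lattice points, and has a
facet parallel to the line through two of them.

All proofs rest on averaging sums of fractional parts over cosets of finite
abelian groups. For a simplex these are shifted versions of the sums of
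weights in the Reid--Tai criterion for quotient singularities \cite{Re}.
Fundamental parallelepipeds of shifted cones are a standard tool of Ehrhart
theory \cite{BS}. Bounds for $\mu$ by a ratio of surface area to volume go
back to Hadwiger \cite{Ha}, and the idea of using a discrete version of such
a bound for this problem is due to \cite{CSS}.

\section{Preliminary results}

\pt{1.1}{Notation.}
Let $L\subset\RR^d$ be a subspace spanned by lattice vectors. If the affine
hull of a compact convex set $C$ is a translate of $L$, then $\mu(C)$ is taken
with respect to $\Lambda\cap L$. Thus a point has $\mu=0$, and a segment of
lattice length $\ell$ has $\mu=1/\ell$. The {\it projection along $L$} is the
map $\pi:\RR^d\to\RR^d/L$, the target having the lattice $\pi(\Lambda)$. It
takes lattice polytopes to lattice polytopes and interior lattice points to
interior lattice points.

By $V(\cdot)$ we denote the volume of a lattice polytope in its affine hull,
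normalized to be $1$ on unimodular simplices. For a facet $F$ of a lattice
$d$-polytope $P$, let $\nu_F:\Lambda\to\ZZ$ be the primitive inner normal, and
let $h_F$ be the affine function with linear part $\nu_F$ that vanishes on
$F$. Cutting $P$ into pyramids gives
\begin{equation}
\sum_F h_F(u)V(F)=V(P)\qquad\text{for all } u\in P. \tag{1.1.1}
\end{equation}
We put $\eta(P)=\mu(P)-\frac{d-1}{2}$. We write $\{t\}$ for the fractional
part of $t$, and $t_+=\max(t,0)$.

\begin{st}{1.2}{Lemma (cf. \cite[Lemma 2.1]{CSS}).}
Let $C\subset P$ and $\pi$ be as in {\rm(1.1)}. Then
$\mu(P)\le\mu(C)+\mu(\pi(P))$.
\end{st}
\pt{1.2.1}{Proof.}
The set $\mu(C)C+(\Lambda\cap L)$ is a translate of $L$, and
$\mu(\pi(P))P+\Lambda+L=\RR^d$. Now use $sC+tP\subset(s+t)P$. \qq

\begin{st}{1.3}{Lemma.}
Let $w_0,\dots,w_{r+1}$ be lattice points whose affine hull has dimension
$r$. Assume that $\sum c_iw_i=0$ and $\sum c_i=0$ for some nonzero integers
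$c_i$. Then $C=\conv\{w_0,\dots,w_{r+1}\}$ satisfies $\mu(C)\le r/2$.
\end{st}
\medskip
We call such a family a {\it circuit of dimension $r$}. Every affinely
dependent set of lattice points contains a circuit.
\pt{1.3.1}{Proof.}
We may assume that $r=d$. Let $z\in\RR^r$ and $t>r/2$. Write $z=\sum y_iw_i$
with $\sum y_i=t$. The function $s\mapsto\sum\{y_i+sc_i\}$ takes values in
$t+\ZZ$, and its mean on $[0,1]$ is $(r+2)/2<t+1$. So for some $s$ it equals
$t-j$ with an integer $j\ge0$. The point $\sum\{y_i+sc_i\}w_i+jw_0$ lies in
$tC$ and is congruent to $z$ modulo $\Lambda$. \qq

\pt{1.4}{Construction.}
Let $P$ be a lattice polytope of dimension $d\ge1$ with $0$ in its interior.
Let $\|z\|=\min\{t\ge0: z\in tP\}$ be its gauge. Fix a triangulation of
$\partial P$ by lattice simplices. For $x\in\RR^d$ and a maximal simplex
$G=\conv\{w_1,\dots,w_d\}$ of the triangulation put
$$
B_G=\Bigl\{b\in\Lambda : b-x=\sum y_iw_i,\ 0\le y_i<1\Bigr\}.
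$$
For $b\in B_G$ we have $\|b-x\|=\sum y_i$. The set $B_G$ is a system of
representatives of the finite group $\Lambda/\sum\ZZ w_i$. If $G$ lies in the
facet $F$, then $|B_G|=h_F(0)V(G)$. Hence $\sum_G|B_G|=V(P)$.

\begin{st}{1.5}{Lemma.}
For every $x\in\RR^d$,
$$
\sum_G\sum_{b\in B_G}\|b-x\|\le\frac d2\,V(P).
$$
\end{st}
\noindent{\sc Proof.}
Fix $G$ and $i$. Let $R$ be the cone generated by the $w_j$, $j\ne i$. Let
$\nu$ be the primitive integral functional that vanishes on $R$ and has
$m=\nu(w_i)>0$. Then $y_i=\nu(b-x)/m$, and $\nu$ maps $\Lambda/\sum\ZZ w_j$
onto $\ZZ/m$. So, as $b$ runs through $B_G$, the coordinate $y_i$ takes each
of the values
$$
(\{-\nu(x)\}+j)/m,\qquad j=0,\dots,m-1,
$$
exactly $|B_G|/m$ times. This number is the index of $\sum_{j\ne i}\ZZ w_j$ in
$\Lambda\cap\ker\nu$. It depends only on $R$; call it $I_R$. Therefore
$$
\sum_{b\in B_G}\bigl(y_i-\tfrac12\bigr)=I_R\bigl(\{-\nu(x)\}-\tfrac12\bigr).
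$$
Each cone $R$ occurs for exactly two pairs $(G,i)$, with opposite functionals
$\nu$. Since $\{-\nu(x)\}+\{\nu(x)\}\le1$, summation over all pairs gives the
assertion. \qq

\begin{st}{1.5.1}{Corollary.}
In the situation of {\rm(1.4)}:
\par{\rm(i)} $\mu(P)\le d/2$;
\par{\rm(ii)} $\sum_{b\in\Lambda}(t-\|b-x\|)_+\ge(t-d/2)V(P)$ for all
$t\in\RR$ and $x\in\RR^d$.
\end{st}
\pt{1.5.2}{Proof.}
For every $x$ some term in (1.5) is at most $d/2$, which gives (i). If none of
the numbers $\nu(x)$ is an integer, then all $y_i$ are positive. So the sets
$B_G$ are disjoint, and (ii) follows from (1.5). For other $x$ it follows by
continuity. \qq

\medskip
Now let $\mu=\mu(P)$ and let $K=\mu P+x$ be hollow, that is, $\|b-x\|\ge\mu$
for all $b\in\Lambda$. The body $K$ is given by the inequalities $H_F\ge0$,
where
$$
H_F(z)=\nu_F(z-x)+\mu h_F(0).
$$
The fractional part of $-H_F$ is constant on $\Lambda$; we denote it by
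$\theta_F$. We also put
$$
E_F=\sum_{G\subset F}\ \sum_{b\in B_G}\bigl\lfloor\|b-x\|-\mu\bigr\rfloor .
$$
All terms of this sum are nonnegative.

\begin{st}{1.6}{Proposition.}
In this notation
$$
\eta(P)V(P)\le\sum_F\Bigl(\bigl(\tfrac12-\theta_F\bigr)V(F)-E_F\Bigr).
$$
\end{st}
\noindent{\sc Proof.}
Let $G\subset F$ and $h=h_F(0)$. For $b\in B_G$ we have
$\|b-x\|-\mu=-H_F(b)/h$. Since $\nu_F$ maps $\Lambda/\sum\ZZ w_i$ onto
$\ZZ/h$, the fractional part of this number takes each of the values
$(\theta_F+j)/h$, $j=0,\dots,h-1$, exactly $V(G)$ times. So (1.5) gives
$$
\Bigl(\frac d2-\mu\Bigr)V(P)\ge
\sum_F\Bigl(\Bigl(\theta_F+\frac{h_F(0)-1}{2}\Bigr)V(F)+E_F\Bigr).
$$
It remains to apply (1.1.1). \qq

\begin{st}{1.6.1}{Corollary.}
\par{\rm(i)} If $\mu(P)=d/2$, then $h_F(0)=1$ and $\theta_F=0$ for all $F$.
\par{\rm(ii)} If $P$ has $k\ge1$ interior lattice points and every $h_F$ takes
distinct values on them, then $\eta(P)\le1/(k+1)$.
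\end{st}
\pt{1.6.2}{Proof.}
Part (i) follows from the last displayed inequality. In (ii) the mean of $h_F$
over the interior lattice points is at least $(k+1)/2$. So
$\sum V(F)\le2V(P)/(k+1)$ by (1.1.1), and we apply (1.6). \qq

\section{Interior points on a line.}
In this section $P$ is an arbitrary lattice polytope. We project it along a
line through interior lattice points and study the one-dimensional fibers of a
hollow translate of $\mu(P)P$. The next example shows that the bound we obtain
is sharp.

\pt{2.1}{Example \cite{CSS}.}
The covering radius is additive on direct sums \cite[Corollary 2.2]{CSS}. The
direct sum of $[-1,k]$ and $d-1$ copies of $[-1,1]$ has $k$ collinear interior
lattice points, and its covering radius is $\frac{d-1}{2}+\frac1{k+1}$.

\begin{st}{2.2}{Theorem.}
Let $P$ be a lattice polytope of dimension $d$ whose interior contains
$k\ge2$ collinear lattice points (and possibly others). Then
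$$
\mu(P)\le\frac{d-1}{2}+\frac1{k+1}.
$$
\end{st}

\pt{2.3}{Proof.}
The case $d=1$ is clear, so let $d\ge2$. We may assume that
$0,e,\dots,(k-1)e$ are interior points, with $e\in\Lambda$ primitive. Let
$\pi$ be the projection along $e$ and put $Q=\pi(P)$. Let $\mu=\mu(P)$ and let
$K=\mu P+x$ be hollow. Denote by $A$ the set of interior lattice points of
$\pi(K)$. For $b\in\pi(\Lambda)$ put $t_b=\|b-\pi(x)\|$, using the gauge of
$Q$. Thus $b\in A$ if and only if $t_b<\mu$. By (1.5.1)(ii), applied to $Q$,
\begin{equation}
\eta(P)V(Q)\le\sum_{b\in A}(\mu-t_b). \tag{2.3.1}
\end{equation}
Call a facet $F$ {\it upper} if $\nu_F(e)<0$ and {\it lower} if $\nu_F(e)>0$,
and put $p_F=|\nu_F(e)|$. For such a facet $V(\pi(F))=p_FV(F)$. The images of
the upper facets subdivide $Q$, and so do the images of the lower facets.
Hence
\begin{equation}
\sum_{F\text{ upper}}p_FV(F)=\sum_{F\text{ lower}}p_FV(F)=V(Q). \tag{2.3.2}
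\end{equation}

\pt{2.4}{One fiber.}
Let $b\in A$. The segment $K\cap\pi^{-1}(b)$ has positive length, and its
relative interior lies in the interior of $K$. So it lies between two
consecutive lattice points. Let $\alpha_b,\beta_b\in[0,1)$ be the distances, in
units of $e$, from its upper and lower ends to these points. Choose an upper
facet $F_b$ and a lower facet $F'_b$ such that the two ends lie on $\mu F_b+x$
and $\mu F'_b+x$. Put $p=p_{F_b}$ and $q=p_{F'_b}$.

The function $H_{F_b}/p+H_{F'_b}/q$ is constant on $\pi^{-1}(b)$, where it
equals the length $1-\alpha_b-\beta_b$ of the segment. Evaluate it at a point
$z\in t_bP+x$ lying over $b$. For every facet $F$ we have
$H_F(z)\ge(\mu-t_b)h_F(0)$. Further $h_{F'_b}(0)\ge1$, and
$h_{F_b}(0)\ge1+(k-1)p$ because $(k-1)e$ is an interior point. Therefore
\begin{equation}
\mu-t_b\le\frac{1-\alpha_b-\beta_b}{k-1+1/p+1/q}<1. \tag{2.4.1}
\end{equation}
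Put $c=(k-1)/2$. The numerator is at most $(1-\alpha_b)(1-\beta_b)$, and the
denominator is at least $2\sqrt{(c+1/p)(c+1/q)}$. This separates the two ends
of the fiber:
\begin{equation}
\mu-t_b\le\frac{(1-\alpha_b)^2}{4(c+1/p)}+\frac{(1-\beta_b)^2}{4(c+1/q)}.
\tag{2.4.2}
\end{equation}

\begin{st}{2.5}{Lemma.}
Let $F$ be an upper facet and $0\le j<p_F$. There are at most $V(F)$ points
$b\in A$ with $F_b=F$ and $\lfloor p_F\alpha_b\rfloor=j$. The same holds for
lower facets and $\beta_b$.
\end{st}
\pt{2.5.1}{Proof.}
Let $z_b$ be the upper of the two lattice points in (2.4). Then
$p_F\alpha_b=-H_F(z_b)\in\theta_F+\ZZ$. So all the points in question have the
same $\alpha_b=\alpha$, and $z_b\in\mu F+x+\alpha e$. Triangulate $F$ by
lattice simplices. For one of them, say $G=\conv\{w_1,\dots,w_d\}$, we have
$$
z_b=x+\alpha e+\sum y_iw_i,\qquad y_i\ge0,\quad\sum y_i=\mu .
$$
If some $y_i\ge1$, then $b'=\pi(z_b-w_i)$ is a lattice point with
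$t_{b'}\le\mu-1$, contrary to (2.4.1). So all $y_i<1$. Hence distinct points
$z_b$ belonging to the same $G$ are incongruent modulo the lattice generated by
the edges of $G$. Their differences lie in $\Lambda\cap\ker\nu_F$, in which
that lattice has index $V(G)$. Summing over $G$ gives the bound. The argument
for lower facets is the same. \qq

\pt{2.6}{End of the proof.}
For an integer $p\ge1$ we have
$$
\sum_{j=0}^{p-1}\frac{(1-j/p)^2}{4(c+1/p)}
=\frac{(p+1)(2p+1)}{24(cp+1)}\le\frac{p}{4(c+1)}=\frac{p}{2(k+1)}.
$$
Indeed, since $c\ge1/2$,
$$
6p(cp+1)-(c+1)(p+1)(2p+1)=(p-1)\bigl(c(4p+1)-(2p-1)\bigr)\ge0 .
$$
Sum (2.4.2) over $A$, using (2.5) and (2.3.2). We obtain
$$
\sum_{b\in A}(\mu-t_b)\le\sum_{F\text{ upper or lower}}\frac{p_FV(F)}{2(k+1)}
=\frac{V(Q)}{k+1}.
$$
Together with (2.3.1) this proves the theorem. \qq

\begin{st}{2.6.1}{Corollary.}
A lattice $d$-polytope with at least two interior lattice points has
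$\mu\le\frac d2-\frac16$.
\end{st}

\begin{st}{2.6.2}{Corollary.}
The inequality {\rm(0.2)(i)} holds whenever $k>6^d$. Up to unimodular
equivalence, it can fail for only finitely many polytopes of a given
dimension.
\end{st}
\pt{2.6.3}{Proof.}
If $k>6^d$, two interior lattice points are congruent modulo $6\Lambda$. They
span a segment of lattice length at least $6$. If all interior lattice points
lie on its line, apply (2.2). Otherwise the projection along this line has two
interior lattice points, and (1.2) and (2.6.1) give $\mu(P)\le(d-1)/2$. For
fixed $d$ and $k\ge1$ there are finitely many lattice polytopes up to
equivalence \cite{LZ}. \qq

\section{Simplices.}
By (1.6.1)(ii), the difficulty in (0.2)(i) comes from interior points at equal
height over a facet.

\pt{3.1}{Example.}
The triangle with vertices $(0,0)$, $(4,0)$, $(0,4)$ has $k=3$. Its interior
lattice points have heights $1,1,2$ over each side. Without the terms $E_F$,
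Proposition (1.6) gives only $\eta\le3/8$, whereas we need $\eta\le1/4$.

\medskip
We show that in a simplex such coincidences force $E_F$ to be large.

\begin{st}{3.2}{Theorem.}
Let $P$ be a lattice simplex of dimension $d$ with $k\ge1$ interior lattice
points. Then
$$
\mu(P)\le\frac{d-1}{2}+\frac1{k+1}.
$$
If equality holds, then every $h_F$ maps the interior lattice points
bijectively onto $\{1,\dots,k\}$.
\end{st}

\pt{3.3}{Construction.}
Let $U$ be the set of interior lattice points of $P$, and assume that
$0\in U$. Let $v_0,\dots,v_d$ be the vertices and $F_i$ the facet opposite to
$v_i$. Put $h_i=h_{F_i}$, $H_i=H_{F_i}$ and $N_i=h_i(v_i)=V(P)/V(F_i)$. The
barycentric coordinates of a point $u$ are $a_i(u)=h_i(u)/N_i$. They form a
vector $a(u)\in\RR^{d+1}$.

Let $\mu=\mu(P)$ and let $K=\mu P+x$ be hollow. Then
\begin{equation}
\theta_{F_i}=0\quad\text{for all } i. \tag{3.3.1}
\end{equation}
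Otherwise we could move one facet of $K$ slightly outwards without meeting a
lattice point, and this would give a larger hollow homothet of $P$.

For $y\in\RR^{d+1}$ call $\lambda(y)=\sum y_l-\mu$ the {\it level} of $y$, and
put
$$
Y=\Bigl\{y\in\RR^{d+1}: x+\sum y_lv_l\in\Lambda,\ \lambda(y)\in\ZZ\Bigr\}.
$$
This set is stable under translation by $\ZZ^{d+1}$ and by $a(u)$ for
$u\in\Lambda$. Since $K$ is hollow and $0\in P$,
\begin{equation}
\text{if } y\in Y \text{ and all } y_l>0, \text{ then }\lambda(y)\ge1 .
\tag{3.3.2}
\end{equation}

\begin{st}{3.4}{Lemma.}
Let $W\subset U$ be a set of at least two points on which $h_i$ is constant.
Put $m_l=\min_{w\in W}a_l(w)$ and $s=1-\sum m_l>0$. Then
\par{\rm(i)} $E_{F_i}\ge sV(F_i)$;
\par{\rm(ii)} a translate of $s^{-1}\conv W$ is contained in the face of $P$
spanned by those $v_l$ for which $a_l$ is not constant on $W$.
\end{st}
\pt{3.4.1}{Proof.}
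Let $Z$ be the set of $y\in Y\cap[0,1)^{d+1}$ with $y_i=0$. Its elements
correspond to the points $b\in B_{F_i}$ for which $\|b-x\|-\mu$ is an integer,
and this integer is $\lambda(y)$. By (3.3.1) and the proof of (1.6) we have
$|Z|=V(F_i)$. Also $E_{F_i}\ge\sum_{y\in Z}\lambda(y)$.

Fix $w\in W$ and put $e_l=a_l(w)-m_l\in[0,1)$, so that $\sum e_l=s$. For
$y\in Z$ let $T(y)=\{l : y_l+e_l\ge1\}$. Add $a(w)$ to $y$ and subtract $1$
from the coordinates in $T(y)$. The result lies in $Y$, and its $l$-th
coordinate is at least $m_l>0$ for every $l$. So (3.3.2) gives
$\lambda(y)\ge|T(y)|$.

For a given $l$ choose $w'\in W$ with $a_l(w')=m_l$. Since $a_i(w)=a_i(w')$,
translation by $a(w)-a(w')$ modulo $\ZZ^{d+1}$ permutes $Z$. Hence
$\sum_{y\in Z}\{y_l+e_l\}=\sum_{y\in Z}y_l$. This means that $l\in T(y)$ for
exactly $e_l|Z|$ elements $y$. Summing over $l$ we obtain (i).

For (ii) use the homothety $z\mapsto(z-\sum m_lv_l)/s$. It takes $w\in W$ to
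the point with barycentric coordinates $(a_l(w)-m_l)/s\ge0$. \qq

\pt{3.5}{Proof of the theorem.}
We use induction on $d$; the case $d=1$ is clear. Put $\eta=\eta(P)$ and assume
that
$$
\eta\ge\frac1{k+1}.
$$
Let $\bar h_i\ge1$ be the mean of $h_i$ on $U$. Then $\sum\bar h_i/N_i=1$. For
each $i$ choose a largest subset $W_i\subset U$ on which $h_i$ is constant. Let
$s_i$ be the number attached to it in (3.4), with $s_i=0$ if $|W_i|=1$. By
(1.6) and (3.4)(i),
\begin{equation}
\eta\le\sum_i\frac{1/2-s_i}{N_i}. \tag{3.5.1}
\end{equation}
If $|W_i|=1$, then $1/2-s_i\le\bar h_i/(k+1)$, with equality only if
$h_i(U)=\{1,\dots,k\}$. We will show that
\begin{equation}
\frac12-s_i<\frac{\bar h_i}{k+1}\qquad\text{if } |W_i|\ge2 . \tag{3.5.2}
\end{equation}
Then the right side of (3.5.1) is at most $1/(k+1)$, and both assertions of the
theorem follow.

Fix $i$ and write $W=W_i$, $t=|W|\ge2$, $s=s_i$ and $\varepsilon=1/2-s$. We may
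assume that $\varepsilon>0$.

\pt{3.6}{Case I.} \underline{$t=2$.}
Let $W=\{w,w'\}$ and $J=\{l: a_l(w)\ne a_l(w')\}$. Then $|J|\ge2$ and
$i\notin J$. By (3.4)(ii) the face $\Phi=\conv\{v_l: l\in J\}$ contains a
segment parallel to $w-w'$ of lattice length at least $1/s$. Since
$w-w'=\sum_{l\in J}(a_l(w)-a_l(w'))v_l$, the projection along this vector takes
the vertices of $\Phi$ to a circuit of dimension $|J|-2$. By (1.2) and (1.3),
$$
\mu(\Phi)\le s+\frac{|J|-2}{2}.
$$
Now project $P$ along $\Phi$. The image $P'$ is again a lattice simplex. Its
dimension $d-|J|+1$ lies between $1$ and $d-1$. As $\Phi\subset F_i$, the
function $h_i$ descends to $P'$. It takes at least $k/2$ values on $U$, so $P'$
has at least $k/2$ interior lattice points. By induction and (1.2),
$$
\mu(P)\le s+\frac{|J|-2}{2}+\frac{d-|J|}{2}+\frac{2}{k+2}.
$$
Therefore $\varepsilon\le\frac2{k+2}-\eta<\frac1{k+1}$, which gives (3.5.2).

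\pt{3.7}{Case II.} \underline{$t\ge3$.}
Let $\ell$ be a line containing the largest number $m\ge2$ of points of $W$. We
claim that two points of $W\cap\ell$, together with the $t-m$ points of
$W\setminus\ell$, are affinely independent.

First, $W$ contains no circuit of dimension $r\ge2$. For otherwise (3.4)(ii),
(1.2), (1.3) and (1.5.1)(i) would give
$$
\mu(P)\le\frac{sr}{2}+\frac{d-r}{2}<\frac d2-\frac r4\le\frac{d-1}{2},
$$
contrary to $\eta>0$. So if the claim fails, a line $\ell'\ne\ell$ contains
three points of $W$, and then $m\ge3$. The lines $\ell$ and $\ell'$ are not
parallel, since otherwise two points from each would form a circuit of
dimension $2$. By (3.4)(ii), $P$ contains segments parallel to $\ell$ and to
$\ell'$ of lattice length at least $2/s$. Half of their Minkowski sum is a
parallelogram $C\subset P$ with sides of lattice length at least $1/s$. So
$\mu(C)\le s$, and $\mu(P)\le s+(d-2)/2<(d-1)/2$. This contradiction proves the
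claim.

Thus $\conv W$ has dimension $r=t-m+1$. It contains $r$ lattice segments with
independent directions, one of which has lattice length at least $m-1$. Hence
its dilate by $\frac1{m-1}+t-m$ contains a translate of a parallelepiped spanned
by $r$ independent lattice vectors. So
$$
\mu(\conv W)\le\frac1{m-1}+t-m .
$$
Let $Q$ be the projection of $P$ along $\conv W$. If $W\ne U$, then $h_i$ is not
constant on $U$, and so $Q$ has at least two interior lattice points. Put
$\gamma=1/6$ in this case, and $\gamma=0$ if $W=U$. By (2.6.1) and (1.5.1)(i)
we have $\mu(Q)\le(d-r)/2-\gamma$. By (3.4)(ii) and (1.2) we have
$\mu(P)\le s\,\mu(\conv W)+\mu(Q)$. These inequalities combine to
\begin{equation}
\bigl((t-m)(m-1)+1\bigr)\varepsilon+(m-1)(\eta+\gamma)\le\frac12 . \tag{3.7.1}
\end{equation}

\pt{3.7.2}{Subcase (i).} \underline{$W=U$.}
Here $t=k$. If $\varepsilon\ge1/(k+1)$, the left side of (3.7.1) is at least
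$$
\frac{(k-m+1)(m-1)+1}{k+1}\ge\frac{k}{k+1}>\frac12 .
$$
So $\varepsilon<1/(k+1)$, and (3.5.2) holds.

\pt{3.7.3}{Subcase (ii).} \underline{$W\ne U$.}
Here $\gamma=1/6$, so (3.7.1) forces $m\le3$. It gives $(t-1)\varepsilon<1/3$ if
$m=2$, and $(2t-5)\varepsilon<1/6$ if $m=3$. As $t\ge3$, in both cases
$\varepsilon<1/(2t)$. On the other hand, $h_i$ takes each positive integer value
at most $t$ times on $U$. So its $j$-th smallest value, counted with
multiplicity, is at least $j/t$. Hence $\bar h_i\ge(k+1)/(2t)$, and (3.5.2)
holds again. The theorem is proved. \qq

\section{Extremal simplices.}
We now reduce the equality case of (3.2) for $k\ge2$ to the equality case of the
bound (1.5.1)(i) in dimension $d-1$.

\begin{st}{4.1}{Theorem.}
Let $P$ be a lattice simplex of dimension $d\ge2$ with $k\ge2$ interior lattice
points. Then $\mu(P)=\frac{d-1}{2}+\frac1{k+1}$ if and only if the following two
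conditions hold.
\par\smallskip\noindent{\bf(4.1.1)}
The interior lattice points form an arithmetic progression $u_1,\dots,u_k$, and
for each facet $F$ either $h_F(u_j)=j$ for all $j$, or $h_F(u_j)=k+1-j$ for
all $j$.
\par\smallskip\noindent{\bf(4.1.2)}
The projection $Q=\pi(P)$ along $e=u_2-u_1$ has $\mu(Q)=(d-1)/2$.
\end{st}

\pt{4.2}{Proof of necessity.}
We use the notation of (3.3). By (3.2) each $h_l$ maps $U$ bijectively onto
$\{1,\dots,k\}$. Hence $N_l>k$ and $\sum1/N_l=2/(k+1)$.

Let $\Omega=Y\cap(0,1]^{d+1}$, and for $y\in Y$ write $z_l=N_ly_l$. We have
$z_l=H_l(x+\sum y_jv_j)+\lambda(y)h_l(0)$, so by (3.3.1) the function $z_l$ maps
$Y$ onto $\ZZ$. The set $\Omega$ represents $Y/\ZZ^{d+1}$, which is a coset of a
finite group. Thus $z_l$ is uniformly distributed on $\{1,\dots,N_l\}$ as $y$
runs through $\Omega$. The mean level on $\Omega$ is therefore
$$
\sum_l\frac{N_l+1}{2N_l}-\mu=\frac{d+1}{2}+\frac1{k+1}-\mu=1 .
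$$
By (3.3.2) every element of $\Omega$ has level $1$. Conversely, an element of $Y$
of level $1$ with positive coordinates lies in $\Omega$, since a coordinate
greater than $1$ could be lowered by $1$, contrary to (3.3.2).

Call an index $l$ {\it small} for $y\in\Omega$ if $z_l\le k$.

\begin{st}{4.2.1}{Lemma.}
An element of $\Omega$ has either exactly one small index $l$, and then $z_l=1$,
or exactly two small indices $l,l'$, and then $z_l+z_{l'}=k+2$.
\end{st}
\smallskip\noindent{\sc Proof.}
Let $y\in\Omega$ and $u\in U$. The vector $y-a(u)$ has level $0$. Adding $1$ to
its nonpositive coordinates gives an element of $\Omega$. So there is exactly one
$l$ with $z_l\le h_l(u)$. In other words, the sets $\{u\in U: h_l(u)\ge z_l\}$,
for $l$ small, partition $U$. They have $k+1-z_l$ elements.

In particular, there is a single small index exactly when some $z_l=1$. This
happens for the proportion $\sum1/N_l=2/(k+1)$ of the elements. The mean number
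of small indices is $\sum k/N_l=2-2/(k+1)$. So each remaining element has
exactly two. \qq

\pt{4.2.2}{}
Fix $i$ and number $U$ so that $h_i(u_j)=j$. Call $l$ {\it opposite} if
$h_l(u_j)=k+1-j$ for all $j$. Take any $y\in\Omega$ with $z_i=1$. Then
$z_l\ge k+1$ for $l\ne i$. The vectors $y^j=y+a(u_j)-a(u_1)$ have positive
coordinates and level $1$, so they lie in $\Omega$. Their rescaled coordinates
are
$$
z^j_l=z_l+h_l(u_j)-h_l(u_1),\qquad\text{in particular } z^j_i=j .
$$
By (4.2.1) there is $l\ne i$ with $z^k_l=2$. This forces $z_l=k+1$ and
$h_l(u_1)=k$. Then $z^j_l=1+h_l(u_j)\le k$ for all $j\ge2$. So $l$ is the second
small index of each of these $y^j$, and $z^j_l=k+2-j$. Thus $l$ is opposite.

Now let $n\ne i$ be an index that is not opposite. We have just seen that it is
small for none of the $y^j$. So $k+1\le z^j_n\le N_n$ for all $j$, that is,
$$
k\le z_n-h_n(u_1)\le N_n-k .
$$
Let $D\subset[k,N_n-k]$ be the set of values of $z_n-h_n(u_1)$, as $y$ runs
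through the elements of $\Omega$ with $z_i=1$. For $1<j<k$ the vector
$a(u_{j-1})-2a(u_j)+a(u_{j+1})$ has $i$-th coordinate $0$. Hence $D$ is stable
modulo $N_n$ under adding $\pm\varphi$, where
$$
\varphi=h_n(u_{j-1})-2h_n(u_j)+h_n(u_{j+1}),\qquad|\varphi|<2k .
$$
If $\varphi\ne0$, then $\max D<\max D+|\varphi|<N_n+k$, so $\max D+|\varphi|$ is
congruent to no element of $D$. Therefore $\varphi=0$.

We conclude that $h_l(u_j)$ is an affine function of $j$ for every $l$. This gives
(4.1.1). In particular, $P$ contains the segment $[u_1-e,u_k+e]$ of lattice length
$k+1$. Then (4.1.2) follows from (1.2) and (1.5.1)(i).

\pt{4.3}{Proof of sufficiency.}
Take $u_1$ as the origin. By (4.1.1) every facet has $\nu_F(e)=\pm1$, and both
signs occur. Let $F$ and $F'$ have opposite signs. The function $h_F+h_{F'}$ is
constant along $e$, and it equals $k+1$ at the origin. It vanishes on $F\cap F'$,
whose image is a facet $G$ of $Q$. All facets of $Q$ arise in this way. By
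(1.6.1)(i) we have $h_G(0)=1$, so $h_F+h_{F'}=(k+1)\,h_G\circ\pi$.

Let $\bar K=\frac{d-1}{2}Q+\bar x$ be hollow. By (1.6.1)(i) its facet functions
$H_G$ take integer values on $\pi(\Lambda)$. Put
$\mu=\frac{d-1}{2}+\frac1{k+1}$ and $K=\mu P+x$, where $\pi(x)=\bar x$. The facet
functions of $K$ satisfy
$$
H_F+H_{F'}=(k+1)\,H_G\circ\pi+1 .
$$
Move $x$ along $e$ so that one of the $H_F$ takes integer values on $\Lambda$. By
this relation all of them do. An interior lattice point of $K$ would then have
$H_F+H_{F'}\ge2$ for all pairs $F,F'$, so it would project to an interior point of
$\bar K$. Hence $K$ is hollow and $\mu(P)\ge\mu$. The reverse inequality is (3.2).
\qq

\section{An example of an extremal simplex of dimension seven.}
In this section we disprove (0.2)(ii). Call a lattice polytope {\it spanning} if
its lattice points affinely generate the lattice. Lattice segments and standard
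terminal simplices are spanning. This property is preserved by lattice
translations and direct sums, so every polytope listed in (0.2)(ii) has it.

We use an observation from \cite[Section 2.2]{CSS}: the standard terminal
tetrahedron keeps its covering radius under a certain refinement of the lattice of
index two. We glue two tetrahedra along this refinement.

\pt{5.1}{}
Let $w_1,w_2,w_3$ be a basis of a lattice $\Lambda_0\subset\RR^3$, and let
$w_4=-w_1-w_2-w_3$. The gauge of $T=\conv\{w_1,\dots,w_4\}$ is
$$
\|p\|=\min\Bigl\{\sum y_i : p=\sum y_iw_i,\ y_i\ge0\Bigr\}.
$$
It takes integer values on $\Lambda_0$. Put
$$
\omega=\tfrac12w_1+\tfrac12w_2,\qquad
\xi=\tfrac12w_2+\tfrac14w_3+\tfrac34w_4 .
$$

\begin{st}{5.2}{Lemma.}
We have $\|p\|\ge1$ for $p\in\omega+\Lambda_0$, and $\|p\|\ge3/2$ for
$p\in\xi+\Lambda_0+\ZZ\omega$.
\end{st}
\pt{5.2.1}{Proof.}
The coefficients $y_i$ of $p$ are unique up to adding a common constant. In the
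first case $y_1-y_3\equiv y_2-y_4\equiv1/2$ modulo $1$. In the second case the
four residues $y_i$ modulo $1$ form a coset of $\frac14\ZZ/\ZZ$. So nonnegative
coefficients have sum at least $\frac12+\frac12$ and
$0+\frac14+\frac12+\frac34$, respectively. \qq

\pt{5.3}{}
Fix $k\ge1$. In $\RR^3\oplus\RR^3\oplus\RR$ consider the lattice
$$
\Lambda=(\Lambda_0\oplus\Lambda_0\oplus\ZZ)+\ZZ(\omega,\omega,0)
$$
and the simplex $P$ with the eight vertices $(w_i,0,0)$ and $(0,w_i,k+1)$. Thus
$$
P=\Bigl\{(p,q,t):\ \|p\|\le1-\frac t{k+1},\ \ \|q\|\le\frac t{k+1}\Bigr\}.
$$
On $P$ we have $\|p\|+\|q\|\le1$. By (5.2) all lattice points of $P$ lie in the
sublattice $\Lambda_0\oplus\Lambda_0\oplus\ZZ$ of index two. So $P$ is not
spanning. Its interior lattice points are the points $(0,0,t)$ with $1\le t\le k$.

Put $\mu=3+\frac1{k+1}$ and $K=\mu P-\bigl(\xi,\xi,\frac32(k+1)\bigr)$. An interior
point $(p,q,t)$ of $K$ satisfies
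$$
\|p+\xi\|<\frac32+\frac{1-t}{k+1},\qquad\|q+\xi\|<\frac32+\frac t{k+1}.
$$
If it belonged to $\Lambda$, then (5.2) would give $0<t<1$, which is impossible for
an integer. So $K$ is hollow, and $\mu(P)=3+\frac1{k+1}$ by (3.2).

Now move an interior lattice point of $P$ to the origin and take the direct sum with
$[-1,1]$. This raises the dimension by one and the covering radius by $1/2$. The
number of interior lattice points is unchanged, and the result is again not
spanning. The step can be repeated.

\pt{5.4}{Conclusion.}
For all $k\ge1$ and $d\ge7$ there is a lattice $d$-polytope with exactly $k$
interior lattice points and covering radius $\frac{d-1}{2}+\frac1{k+1}$ that is not
on the list (0.2)(ii). For $d=7$ it can be chosen to be a simplex.

\end{document}
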